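# Weight of convex compacta and of their extreme points: the independence of Arhangel'skii's problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Relative to a supercompact cardinal, it is consistent that every compact convex subset of a locally convex space has the same weight as its set of extreme points. This statement fails as soon as $2^\mu=\mu^+$ for $\mu=\omega$ or for one strong limit cardinal $\mu$ of countable cofinality. Thus Arhangel'skii's problem is independent of ZFC, and the consistency of a positive answer requires large cardinals.

## 1. Introduction

Let $K$ be a *convex compactum*, that is, a compact convex subset of a Hausdorff locally convex space, and let $\mathcal E(K)$ be its set of extreme points. Haydon [14] showed that $K$ is metrizable if $\mathcal E(K)$ has a countable network. Reznichenko [16] showed that $w(\mathcal E(K))=nw(\mathcal E(K))$ always holds, and that this cardinal equals $w(K)$ if $K$ is a simplex or $\mathcal E(K)$ is Lindelöf. The general case is recorded as open in [17, Problem 1].

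**Problem 1** (A. V. Arhangel'skii). Does every convex compactum $K$ satisfy $w(K)=w(\mathcal E(K))$?

Later work, described in [17], replaced $\mathcal E(K)$ by a boundary $B$ of $K$. Spurný obtained $w(K)=w(B)$ for Lindelöf $B$, and [17] obtains $w(K)=nw(B)$ for Lindelöf $\Sigma$-spaces $B$. The paper [17] also gives a boundary of weight less than $w(K)$. That boundary omits most extreme points, so it has no bearing on Problem 1.

We show that Problem 1 cannot be decided in ZFC.

1. If ZFC is consistent with a supercompact cardinal, then it is consistent that $w(K)=w(\mathcal E(K))$ for **all** convex compacta $K$ (Theorem 4).
2. If some regular uncountable cardinal is not a precaliber of measure algebras, then there is a counterexample (Theorem 5).
3. A positive answer implies that there is an inner model with a measurable cardinal (Corollary 2).

The main result is (1). By (2), a model for it must violate the singular cardinal hypothesis at every strong limit cardinal of countable cofinality. We extend Rainwater's theorem from sequences to a class of filters, and then build a model in which enough filters belong to this class.

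The filters are modelled on the measure-centering ultrafilters studied in [10]. The use of Radin forcing to violate GCH at all limit cardinals goes back to Foreman and Woodin [8] and Cummings [4]. Our normal measures have a strong form of the capturing property of [5, 13]. We obtain them by Silver's lifting method, prescribing values of the Cohen generic as in Woodin's arguments (see [6]).

Section 2 fixes notation and quotes the results we use. Section 3 reduces Problem 1 to a statement about filters, and Section 4 derives that statement from five combinatorial conditions. Sections 5 and 6 construct a model of these conditions. Section 7 contains the counterexample and some questions.

## 2. Definitions, notation and preliminaries

The weight $w$ and the network weight $nw$ are taken to be infinite. Measures on compact spaces are Radon probabilities. We write $\mathcal A(K)$ for the space of continuous affine functions on $K$. For $\varphi\in C(K)$ put $\varphi^*=\inf\{a\in\mathcal A(K):a\ge\varphi\}$. A measure $m$ on $K$ is *maximal* if $\int\varphi\,dm=\int\varphi^*dm$ for all $\varphi\in C(K)$.

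**Proposition 1** ([1, Chapter I]; [16, Theorem 3.2] for (3)). *Let $K$ be a convex compactum.*

1. *Every nonempty closed face of $K$ meets $\mathcal E(K)$. Every closed subset of $K$ with dense convex hull contains $\mathcal E(K)$. An extreme point is the barycenter of no measure on $K$ other than its point mass.*
2. *Every point of $K$ is the barycenter of a maximal measure.*
3. $w(\mathcal E(K))=nw(\mathcal E(K))$.

The cube $2^I$ carries its usual product measure. A *cylinder* is a closed subset of $2^I$ that depends on a countable set of coordinates, called its *support*. A cylinder is *positive* if its measure is nonzero.

**Proposition 2.** *Let $F_\xi$, $\xi\in A$, be closed sets of measure at least $2\varepsilon>0$ in a compact space. There are cylinders $X_\xi$ of measure at least $\varepsilon$ in some $2^I$ such that, for every $\Gamma\subset A$, if $\bigcap_{\xi\in\Gamma}X_\xi\neq\emptyset$ then $\bigcap_{\xi\in\Gamma}F_\xi\ne\emptyset$.*

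*Proof.* By Maharam's theorem, embed the measure algebra into that of some $2^I$, preserving the measure. Apply a lifting to the images of the $F_\xi$, and shrink the resulting sets to cylinders by completion regularity (see [9] for these three facts). If finitely many $X_\xi$ meet, then the corresponding $F_\xi$ meet in a set of positive measure. Now use compactness. ∎

Filters are proper. A set is *positive* for a filter if it meets every member of the filter. A filter is *$\theta$-complete* if it is closed under intersections of fewer than $\theta$ sets. The *tail filter* on a regular cardinal is generated by its final segments.

A *coherent sequence* $\vec U$ assigns to ordinals $\nu$ sequences $\vec U(\nu)=\langle U(\nu,\beta):\beta<o(\nu)\rangle$ of normal measures on $\nu$, so that the ultrapower map $j$ of $U(\nu,\beta)$ satisfies $j(\vec U)(\nu)=\vec U(\nu){\restriction}\beta$. If $o(\nu)>0$, let $\mathcal F_\nu$ be the normal filter $\bigcap_\beta U(\nu,\beta)$.

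For inaccessible $\mu$, the *Magidor–Radin forcing* $R_\mu$ consists of sequences $\langle(\nu_1,A_1),\dots,(\nu_n,A_n)\rangle$. Here $\nu_1<\dots<\nu_n=\mu$ are inaccessible and $A_i\subset(\nu_{i-1},\nu_i)$, where $\nu_0=0$. We require $A_i\in\mathcal F_{\nu_i}$ if $o(\nu_i)>0$, and $A_i=\emptyset$ otherwise. A condition is strengthened by shrinking its sets and by inserting pairs $(\nu,A)$ with $\nu\in A_i$ and $A\subset A_i$. Conditions $\langle(\mu,A)\rangle$ are called *pure*.

A generic filter $G$ determines the set $C$ of all $\nu_i<\mu$ that occur in it. For $\nu\in C$, let $\nu^*$ be the next point of $C$, and let $G_\nu$ be the induced generic filter on $R_\nu$.

**Proposition 3** ([15]; [12, §5]; [3, §2]). *Let $o(\mu)>0$.*

1. *$R_\mu$ preserves cardinals, is $\mu^+$-cc and has size at most $2^\mu$. If $o(\nu)=0$, then $|R_\nu|\le\nu$.*
2. *$C$ is closed and unbounded in $\mu$, and $\nu\in C$ is a limit point of $C$ exactly when $o(\nu)>0$. Every $A\in\mathcal F_\mu$ contains a final segment of $C$. A condition is in $G$ exactly when $\nu_1,\dots,\nu_{n-1}\in C$ and all other points of $C$ lie in $\bigcup_iA_i$.*
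3. *The conditions in which $\nu$ occurs form a product $R_\nu\times R_\mu^{>\nu}$, where $R_\mu^{>\nu}$ is the part of $R_\mu$ below $\langle(\mu,\mu\setminus(\nu+1))\rangle$. No sets of rank less than $\min C$ are added, and $\min C$ remains inaccessible. Hence $\nu^*$ is inaccessible in $V[G]$, and $V[G]$ and $V[G_\nu]$ have the same sets of rank less than $\nu^*$.*
4. *Every statement of the forcing language is decided by a pure condition. The same holds for $R_\mu^{>\nu}$.*
5. *If $o(\mu)<\mu^+$, then $\mu$ is singular in $V[G]$. If $o(\mu)=\mu^+$, then $\mu$ remains inaccessible.*

## 3. Weight of convex compacta and centering filters

Call a filter $\mathcal F$ on a set $A$ *centering* if the following holds. Whenever $X_\xi$, $\xi\in A$, are cylinders in some $2^I$ with measures bounded away from zero, there is $y\in2^I$ such that $\{\xi:y\in X_\xi\}$ is $\mathcal F$-positive. Every filter contained in a centering filter is centering. For an infinite cardinal $\kappa$, consider the following statement.

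> $P(\kappa)$: for every family $\mathcal B$ of at most $\kappa$ subsets of $\kappa^+$ there is $\eta<\kappa^+$ such that the sets $B\cap\eta$, where $\eta\in B\in\mathcal B$, generate a centering filter on $\eta$.

**Lemma 1.** *Let $m$ be a maximal measure on $K$ and let $g\in\mathcal A(K)$. Then $m$-almost every point lies in a closed face on which $g$ is constant.*

*Proof.* Let $a\in\mathcal A(K)$. The finite minima of continuous affine majorants of $a^2$ form a downward directed family with infimum $(a^2)^*$. Since $m$ is Radon and maximal, there is a countable set $D_a\subset\mathcal A(K)$ of majorants of $a^2$ with $\inf D_a=a^2$ almost everywhere. Choose a countable $D\subset\mathcal A(K)$ such that $g\in D$ and $D_a\subset D$ for all $a\in D$.

Almost every $y$ satisfies $\inf_{b\in D_a}b(y)=a(y)^2$ for all $a\in D$. For such $y$ put
$$F=\{x\in K:a(x)=a(y)\text{ for all }a\in D\}.$$
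Suppose that $x=(x_1+x_2)/2\in F$. For $a\in D$ and $b\in D_a$ we have $\frac12(a(x_1)^2+a(x_2)^2)\le b(x)=b(y)$. Taking the infimum over $b$ gives $\frac12(a(x_1)^2+a(x_2)^2)\le a(x)^2$, so $a(x_1)=a(x_2)=a(y)$. Thus $F$ is a face. ∎

**Theorem 1.** *If $P(\kappa)$ holds and $nw(\mathcal E(K))\le\kappa$, then $w(K)\le\kappa$.*

*Proof.* Suppose that $w(K)>\kappa$. Then no $\kappa$ continuous functions separate the points of $K$. So for $\eta<\kappa^+$ we can choose $x_\eta,x'_\eta\in K$ and $f_\eta\in\mathcal A(K)$ with $|f_\eta|\le1$ such that
$$f_\eta(x_\eta)\ne f_\eta(x'_\eta),\qquad f_\xi(x_\eta)=f_\xi(x'_\eta)\quad(\xi<\eta).$$

Let $\mathcal N$ be a network of $\mathcal E(K)$ of size at most $\kappa$. Let $\mathcal B$ consist of the sets $\{\xi:f_\xi[N]\subset J\}$, where $N\in\mathcal N$ and $J$ is a rational open interval. Take $\eta$ and the centering filter $\mathcal F$ given by $P(\kappa)$, and put $g_\xi=f_\eta-f_\xi$ for $\xi<\eta$. If $e\in\mathcal E(K)$ and $f_\eta(e)\in J$, then some $N\in\mathcal N$ contains $e$ and satisfies $f_\eta[N]\subset J$. Therefore
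$$\lim_{\xi\to\mathcal F}g_\xi(e)=0\quad\text{for every }e\in\mathcal E(K).\tag{1}$$

Put $4\varepsilon=|f_\eta(x_\eta)-f_\eta(x'_\eta)|$. Let $m$ be the average of maximal measures representing $x_\eta$ and $x'_\eta$. Then $m$ is maximal and $\int|g_\xi|\,dm\ge2\varepsilon$. As $|g_\xi|\le2$, we get $m\{|g_\xi|\ge\varepsilon\}\ge\varepsilon/2$. By Lemma 1 there is a compact set $F_\xi$ of measure at least $\varepsilon/4$, each point of which lies in a closed face on which $|g_\xi|\ge\varepsilon$.

By Proposition 2 and the choice of $\mathcal F$, there is a positive set $\Gamma$ such that the sets $F_\xi$, $\xi\in\Gamma$, have a common point. The intersection of the corresponding faces through this point is a nonempty closed face, so it contains some $e\in\mathcal E(K)$. Then $|g_\xi(e)|\ge\varepsilon$ for all $\xi\in\Gamma$, contrary to (1). ∎

## 4. Centering filters and even cardinals

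Call $\aleph_\alpha$ *even* if $\alpha$ is an even ordinal. The even cardinals are $\omega$, the uncountable limit cardinals, and the *even successors* $\mu^{++}$ with $\mu$ even. Every infinite cardinal is $\mu$ or $\mu^+$ for an even $\mu$. In this section we assume the following.

- **(A)** Every uncountable limit cardinal is singular, and $2^{\mu^+}=\mu^{++}$ for every even $\mu$.
- **(B)** No set of positive measure in $2^{\omega_1}$ is covered by $\omega_1$ null sets.
- **(C)** For every even $\mu$, some set of size at most $\mu^+$ meets all positive cylinders in $2^\mu$.
- **(D)** For every even successor $\theta$ and any $\theta^+$ dense subsets of the tree $2^{<\theta}$, some $y\in2^\theta$ has an initial segment in each of them.
- **(E)** If $\mu$ is singular and $s_\alpha$, $\alpha<\mu^+$, are subsets of $\mu$ of size less than $\mu$, then some map from $\mu$ to a set of size less than $\mu$ is injective on $s_\alpha$ for $\mu^+$ many $\alpha$.

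By (A), singular cardinals are strong limits. Also, for an even successor $\theta$ we have $\kappa^{<\theta}=\kappa$ when $\kappa\in\{\theta,\theta^+\}$.

**Lemma 2.** *Let $\mathcal F$ be a $\sigma^{++}$-complete filter on $A$, let $\lambda>\sigma^+$ be regular, and let $s_\xi\subset\lambda$ have size at most $\sigma$ for $\xi\in A$. For all sufficiently large $\beta<\lambda$, each of the sets $\{\xi:s_\xi\cap[\beta,\gamma)=\emptyset\}$, $\gamma<\lambda$, is positive.*

*Proof.* Otherwise there are $\sigma^+$ disjoint intervals, each of which meets $s_\xi$ for a set of $\xi$ belonging to $\mathcal F$. Then a single $s_\xi$ meets all of them, which is impossible. ∎

**Lemma 3.** *Let $\mu$ be singular and $\sigma<\mu$. Among any $\mu^+$ functions $z_\alpha$ with values in $2$ and domains of size at most $\sigma$, there are $\mu^+$ that have a common extension.*

*Proof.* We may assume that the domains are subsets of $\mu^+$. Lemma 2, applied to the tail filter on $\mu^+$, lets us pass to $\mu^+$ functions whose domains are pairwise disjoint outside some $\beta<\mu^+$. By (E), we may also assume that a map $\Psi:\beta\to\rho$, with $\rho<\mu$, is injective on each $\beta\cap\operatorname{dom}z_\alpha$. Then $\Psi$ carries each $z_\alpha{\restriction}\beta$ to a partial function on $\rho$. As $2^\rho<\mu$, this function is the same for $\mu^+$ many $\alpha$, and the corresponding $z_\alpha$ are pairwise compatible. ∎

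**Proposition 4.** *The following filters are centering:*

1. *every filter on a set of size at most $\omega_1$ with a base of size at most $\omega_1$;*
2. *for an even successor $\theta$, every $\theta$-complete filter on a set of size at most $\theta^+$ with a base of size at most $\theta^+$;*
3. *the tail filter on any regular cardinal;*
4. *for singular $\mu$, the filter of those subsets of $\mu^+\times\operatorname{cf}\mu$ whose section at $\alpha$ contains a final segment of $\operatorname{cf}\mu$ for all large $\alpha<\mu^+$.*

*Proof.* Let $X_\xi\subset2^I$ be cylinders of measure at least $\varepsilon>0$, with supports $s_\xi$.

(1) We may take $I=\omega_1$. For $U$ in the base, let $B_U$ be a countable union of sets $X_\xi$, $\xi\in U$, of the largest possible measure. The $B_U$ are downward directed modulo null sets. Their infimum in the measure algebra is therefore represented by a set $B$ of measure at least $\varepsilon$. By (B), some $y\in B$ avoids all the null sets $B\setminus B_U$. This $y$ is as required.

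(2) We may take $I=\theta^+$. The hypotheses on the filter are preserved if we adjoin a positive set, or a decreasing sequence of positive sets of length $\theta$ or $\theta^+$. We do so without renaming the filter.

Apply Lemma 2 to $\theta^+$, and then to the resulting initial segment, reordered in type $\theta$. This gives a partition $I=I_0\cup I_1\cup I_2$, where $|I_0|<\theta$ and $I_1,I_2$ are ordered in types $\theta,\theta^+$. After enlarging the filter, it contains $\{\xi:s_\xi\cap J=\emptyset\}$ for every proper initial segment $J$ of $I_1$ or of $I_2$.

Write $\theta=\mu^{++}$. Countable subsets of $\mu^+$ are bounded, so (C) gives a set of size at most $\mu^+$ that meets all positive cylinders in $2^{I_0}$. By $\theta$-completeness, one of its points $y_0$ extends to some $x_\xi\in X_\xi$ for a positive set of $\xi$. Adjoin this set, and put $z_\xi=x_\xi{\restriction}s_\xi$. Every extension of $z_\xi$ to $I$ lies in $X_\xi$.

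Let $U$ be in the filter. Among the functions from proper initial segments of $I_1$ to $2$, those that extend $z_\xi{\restriction}I_1$ for some $\xi\in U$ are dense. By (D), some $y_1\in2^{I_1}$ extends $z_\xi{\restriction}I_1$ for a positive set of $\xi$. Adjoin this set too.

Finally, run through a base in order type at most $\theta^+$. From each member choose a $\xi$ lying in the two sets just adjoined, so that the sets $s_\xi\cap I_2$ are pairwise disjoint. Any common extension of $y_0$, $y_1$ and the chosen $z_\xi$ is as required.

(3) Parts (1) and (2) cover every regular cardinal except $\mu^+$ for singular $\mu$. In that case apply Lemma 3 to the restrictions of points $x_\xi\in X_\xi$ to $s_\xi$.

(4) For each $\alpha$, part (3) gives a point lying in $X_{\alpha,i}$ for unboundedly many $i$. Restrict it to $\bigcup_is_{\alpha,i}$, and apply Lemma 3 to these restrictions. ∎

**Theorem 2.** *Conditions* (A)–(E) *imply $P(\kappa)$ for every infinite $\kappa$.*

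*Proof.* Let $\mathcal B$ be given. In each case we specify a family $\mathcal B'$ of at most $\kappa$ intersections of subfamilies of $\mathcal B$, including the empty intersection $\kappa^+$. We choose $\eta<\kappa^+$ above the least element of every nonempty member of $\mathcal B'$. Then every member of $\mathcal B'$ that contains $\eta$ also contains a smaller ordinal.

If $\kappa\le\omega_1$, take all finite intersections and use Proposition 4(1). If $\kappa\in\{\theta,\theta^+\}$ for an even successor $\theta$, take all intersections of fewer than $\theta$ sets and use Proposition 4(2).

Let $\kappa\in\{\mu,\mu^+\}$ with $\mu$ singular. Write $\mathcal B$ as an increasing union of families $\mathcal B_\alpha$, $\alpha<\mu^+$, of size at most $\mu$. Write each $\mathcal B_\alpha$ as an increasing union of families $\mathcal B_{\alpha,i}$, $i<\operatorname{cf}\mu$, of size less than $\mu$. If $\kappa=\mu$, make these independent of $\alpha$. Let $\mathcal B'$ consist of the intersections of subfamilies of the $\mathcal B_{\alpha,i}$.

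Choose $\xi(\alpha,i)<\eta$ in $\bigcap\{B\in\mathcal B_{\alpha,i}:\eta\in B\}$. If $\eta\in B\in\mathcal B$, then $\{(\alpha,i):\xi(\alpha,i)\in B\}$ belongs to the filter of Proposition 4(4). Applying that proposition to the cylinders $X_{\xi(\alpha,i)}$ shows that the filter generated on $\eta$ is centering. ∎

## 5. Radin forcing with absorbing measures

Call a normal measure $U$ on $\nu$ *absorbing* if, for all functions $F_\alpha:\nu\to V_\nu$, $\alpha<\nu^+$, the sequence $\langle[F_\alpha]_U:\alpha<\nu^+\rangle$ belongs to the ultrapower by $U$.

**Proposition 5.** *Assume GCH and let $\kappa$ be $\kappa^{++}$-supercompact. In a generic extension $V$ there are a cardinal $\delta$ and a coherent sequence $\vec U$ on $\delta+1$ such that:*

1. *$2^{\omega_1}=\omega_2$, and $2^{\nu^+}=\nu^{++}$ for every inaccessible $\nu\le\delta$;*
2. *for every inaccessible $\nu\le\delta$ and any $\nu^+$ dense subsets of $\nu^{<\nu}$, some $Y\in\nu^\nu$ has an initial segment in each of them;*
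3. *$o(\delta)=\delta^+$, $o(\nu)<\nu^+$ for $\nu<\delta$, and all measures of $\vec U$ are absorbing.*

*Proof.* Let $V_0$ be the given model, and let $j:V_0\to M$ be the ultrapower by a normal measure on $P_\kappa(\kappa^{++})$. Force with the Easton support iteration of length $\kappa+1$ that uses, at each inaccessible $\nu$, the poset $\mathbb A_\nu$ of partial functions $\nu^{++}\times\nu\to V_\nu$ of size less than $\nu$. We think of its generic as $\nu^{++}$ columns. Write $V=V_0[g_0][g]$, where $g$ is generic for $\mathbb A_\kappa$.

Cofinalities are preserved, and (1) follows by counting names. Any $\nu^+$ dense subsets of $\nu^{<\nu}$ appear before some column of the generic for $\mathbb A_\nu$, which gives (2).

Silver's argument (see [6]) gives, in $V$, a lifting $j:V_0[g_0]\to M'$ with $M'$ closed under $\kappa^{++}$-sequences. The poset $j(\mathbb A_\kappa)$ is $\kappa^{+3}$-closed in $V$, and its maximal antichains in $M'$ form a set of size $\kappa^{+3}$ in $V$. It contains the master condition $p=\bigcup j[g]$, whose domain is $j[\kappa^{++}]\times\kappa$. Hence every extension of $p$ lies in an $M'$-generic filter belonging to $V$. Such a filter yields a lifting $j:V\to M^*$ with $M^*$ closed under $\kappa^{++}$-sequences. We now choose the extension of $p$.

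In $V$ there are $\kappa^{++}$ sequences $\langle F_\alpha:\alpha<\kappa^+\rangle$ of functions $\kappa\to V_\kappa$. Assign distinct ordinals $\zeta<\kappa^{++}$ to them, so that the sequence assigned to $\zeta$ has a name $\langle\dot F_\alpha\rangle\in V_0[g_0]$ using only the first $\zeta$ columns. Build decreasing conditions $p_\zeta$, $\zeta\le\kappa^{++}$, such that $p_\zeta$ is supported on the first $j(\zeta)$ columns and extends $p$ there. Take unions at limit stages.

At stage $\zeta$, first strengthen $p_\zeta$ within those columns so that it decides each $j(\dot F_\alpha)(\kappa)$, say as $x_\alpha$. The sequence $x=\langle x_\alpha:\alpha<\kappa^+\rangle$ lies in $M'$ and has rank less than $j(\kappa)$. Then add column $j(\zeta)$ of $p$, together with the value $x$ at the unused position $(j(\zeta),\kappa)$. If nothing is assigned to $\zeta$, add only the column.

Lift $j$ below $p_{\kappa^{++}}$. If $L:\kappa\to V_\kappa$ is column $\zeta$ of $g$, then
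$$j(L)(\kappa)=\langle j(F_\alpha)(\kappa):\alpha<\kappa^+\rangle .$$
Let $U=\{X\subset\kappa:\kappa\in j(X)\}$. The factor map $k([F]_U)=j(F)(\kappa)$ fixes all ordinals up to $\kappa^+$ and all subsets of $\kappa$. Hence $[L]_U=\langle[F_\alpha]_U:\alpha<\kappa^+\rangle$, and $U$ is absorbing. Also $U\in M^*$, and $U$ is absorbing there.

Define $\vec U$ below $\kappa$ by recursion. At $\nu$, continue to append absorbing measures that preserve coherence, stopping when there is none or when the length reaches $\nu^+$. Suppose that $o(\nu)<\nu^+$ for all $\nu<\kappa$. Then in $M^*$ the sequence $j(\vec U)(\kappa)$ has length less than $\kappa^+$ and cannot be continued. But $k$ maps $j_U(\vec U)(\kappa)$ to this sequence, and it fixes the length and each measure. So the two sequences are equal, and $U$ continues them, a contradiction. Let $\delta$ be least with $o(\delta)=\delta^+$. ∎

For the rest of this section fix $\mu<\delta$ with $o(\mu)>0$, and force with $R_\mu$. From the ground model we use only $V_{\mu+\omega}$ and the part of $\vec U$ it contains. "Almost all $\nu$" refers to the filter $\mathcal F_\mu$.

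Fix canonical functions $c_\alpha:\mu\to\mu$, $\alpha<\mu^+$, so that $c_\alpha(\nu)<\nu^+$ for infinite $\nu$ and $[c_\alpha]_U=\alpha$ for every normal measure $U$ on $\mu$. The measures $U(\mu,\beta)$ are distinct and at most $\mu$ in number. By normality they concentrate on pairwise disjoint sets, so representing functions can be glued together. This gives:

> $(*)$ For $\tau\le\mu^+$ and functions $F_\alpha:\mu\to V_\mu$, $\alpha<\tau$, there is one function $L$ with $[L]_U=\langle[F_\alpha]_U:\alpha<\tau\rangle$ for all $U=U(\mu,\beta)$.

Say that a property $\varphi(\nu)$ in the forcing language holds *a.e. on $C$* if there is $A\in\mathcal F_\mu$ such that $R_\mu$ forces $\varphi(\nu)$ for every $\nu\in C$ with $C\setminus\nu\subset A$. In that case $\varphi(\nu)$ holds for all large $\nu\in C$ in every extension, and the pure condition $\langle(\mu,A)\rangle$ forces it for all $\nu\in C$. The notion is closed under countable conjunctions formed in $V$.

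If $F(\nu)$ and $F'(\nu)$ are $R_\nu$-names, then $F(\nu)^{G_\nu}\subset F'(\nu)^{G_\nu}$ holds a.e. on $C$ exactly when $R_\nu$ forces this inclusion for almost all $\nu$. Indeed, every condition of $R_\nu$ can be followed by $(\mu,A\setminus(\nu+1))$.

**Lemma 4.** *Suppose we are given a name for a sequence $\langle x_\nu:\nu\in C\rangle$ in which each $x_\nu$ has rank less than $\nu^*$. There is $F:\mu\to V_\mu$ in $V$ such that $F(\nu)$ is an $R_\nu$-name and $x_\nu=F(\nu)^{G_\nu}$ a.e. on $C$.*

*If each $x_\nu$ is a set of at most $\nu$ ordinals, there is $S:\mu\to V_\mu$ in $V$ such that $|S(\nu)|\le\nu$ and $x_\nu\subset S(\nu)$ a.e. on $C$.*

*Proof.* We first show that a name $\dot a$ for a set of rank less than $\min C$ is forced by a pure condition to equal some $a\in V_\mu$. Let $\gamma<\mu$ be inaccessible with $o(\gamma)=0$. By Proposition 3(3),(4) and $\mu$-completeness, some $\langle(\gamma,\emptyset),(\mu,A_\gamma)\rangle$ forces $\dot a=a_\gamma$ for some $a_\gamma\in V_\gamma$. By normality, $a_\gamma$ has a constant value $a$ on a set in $U(\mu,0)$. A pure condition deciding "$\dot a=a$" is compatible with one of the conditions giving this value, so it forces $\dot a=a$.

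Now fix an inaccessible $\nu<\mu$. In the extension by $R_\mu^{>\nu}$, the cardinal $\nu^*$ is inaccessible and larger than $|R_\nu|$. So $x_\nu$ has there an $R_\nu$-name of rank less than $\nu^*$. By the first paragraph, applied to $R_\mu^{>\nu}$, a pure condition $\langle(\mu,B_\nu)\rangle$ forces this name to equal some $F(\nu)\in V_\mu$. By Proposition 3(2), the diagonal intersection of the $B_\nu$ witnesses the first assertion. The second follows because $R_\nu$ is $\nu^+$-cc. ∎

We next describe a way to map $\mu$ into a smaller set. Work in $V[G]$, and fix a pairing function $\langle\cdot,\cdot\rangle$ on ordinals under which infinite cardinals are closed.

There is an injective $\psi:C\to\mu$ with $\psi(\nu)<\nu$ for all $\nu$. To see this, construct such a function $\psi_\lambda$ on $(C\cup\{\mu\})\cap(\lambda+1)$ by induction on $\lambda\in C\cup\{\mu\}$. Send $\min C$ to $0$, and at a successor step send $\nu^*$ to $\nu$. A limit point $\lambda$ is singular by Proposition 3(5). Choose a continuous increasing sequence $\langle\lambda_i:i\le\operatorname{cf}\lambda\rangle$ in $C\cup\{\mu\}$ that ends at $\lambda$ and has $\lambda_0>\operatorname{cf}\lambda$. Send

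- $\nu\le\lambda_0$ to $\langle0,\psi_{\lambda_0}(\nu)\rangle$;
- $\nu\in(\lambda_i,\lambda_{i+1}]$ to $\langle i+1,\psi_{\lambda_{i+1}}(\nu)\rangle$;
- $\lambda_i$ to $\langle i,0\rangle$ for limit $i$.

Fix $\psi$ and a name for it.

A *system* is a family $h$ of maps $h_\nu:[\nu,\nu^*)\to\nu$, $\nu\in C$. It defines a map
$$\phi_h(\gamma)=\langle\psi(\nu),h_\nu(\gamma)\rangle<\gamma,\qquad\gamma\in[\nu,\nu^*).$$
Given systems $h^n$, $n<\omega$, and $\nu_0\in C$, define the *descent map* $\Psi:\mu\to\omega\times\nu_0$ as follows. Start with $\gamma_0=\gamma$, and put $\gamma_{n+1}=\phi_{h^n}(\gamma_n)$ while $\gamma_n\ge\nu_0$. The sequence decreases, so there is a first $n$ with $\gamma_n<\nu_0$. Put $\Psi(\gamma)=(n,\gamma_n)$.

**Lemma 5.** *Let $s^0\subset\mu$ and $s^{n+1}=\phi_{h^n}[s^n\setminus\min C]$. Suppose that $h^n_\nu$ is injective on $s^n\cap[\nu,\nu^*)$ for all $n$ and all $\nu\in C\setminus\nu_0$. Then $\Psi$ is injective on $s^0$.*

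*Proof.* Since $\psi$ is injective, $\phi_{h^n}$ is injective on $s^n\setminus\nu_0$. So for $\gamma\in s^0$ we can recover $\gamma_{n-1},\dots,\gamma_0$ in turn from $(n,\gamma_n)$. ∎

**Proposition 6.** *Condition* (E) *holds at $\mu$ in $V[G]$.*

*Proof.* Passing to a subfamily, we may suppose that a condition $p$ forces $|\dot s_\alpha|\le\sigma$ for all $\alpha<\mu^+$, where $\omega\le\sigma<\mu$. We seek an extension of $p$ that forces the conclusion.

Below $p$, the forcing is the product of a poset of size less than $\mu$ and the part of $R_\mu$ below a pure condition. Replace $s_\alpha$ by the set of its possible elements with respect to the first factor, and increase $\sigma$. Thus we may assume that $p$ is pure. We may also assume that every condition forces $|\dot s_\alpha|\le\sigma$.

*Claim.* For any such sequence of names there are names for systems $h^\beta$, $\beta<\mu^+$, with the following property. For every $\alpha<\mu^+$ of cofinality $\sigma^+$, there are $\beta<\alpha$ and a pure condition forcing that $h^\beta_\nu$ is injective on $s_\alpha\cap[\nu,\nu^*)$ for all $\nu\in C$.

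To prove the claim, use Lemma 4 to choose $S_\alpha$ with $|S_\alpha(\nu)|\le\nu$ and $s_\alpha\cap[\nu,\nu^*)\subset S_\alpha(\nu)$ a.e. on $C$. By $(*)$, there are in $V$ sequences $\langle S^\nu_i:i<\nu^+\rangle$ of subsets of $\mu$ of size at most $\nu$ such that, for each $\alpha$,
$$S^\nu_{c_\alpha(\nu)}=S_\alpha(\nu)\quad\text{for almost all }\nu .$$
Put $T^\nu_i=\bigcup_{i'<i}S^\nu_{i'}$. Choose $h^\beta_\nu:\mu\to\nu$ in $V$ so that it maps $T^\nu_{c_\beta(\nu)}$ injectively to even ordinals, and maps each of the pairwise disjoint sets $S^\nu_i\setminus T^\nu_i$, $i\ge c_\beta(\nu)$, injectively to odd ordinals.

Let $\langle\beta_k:k<\sigma^+\rangle$ increase to $\alpha$. For almost all $\nu$, the ordinals $c_{\beta_k}(\nu)$ increase to $c_\alpha(\nu)$. So a pure condition forces that, for all $\nu\in C$, every $\gamma\in s_\alpha\cap[\nu,\nu^*)$ lies in
$$T^\nu_{c_{\beta_k}(\nu)}\cup\bigl(S^\nu_{c_\alpha(\nu)}\setminus T^\nu_{c_\alpha(\nu)}\bigr)$$
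for all large $k$. Since $|s_\alpha|\le\sigma$, one $k$ works for all $\gamma\in s_\alpha$. By Proposition 3(4) and $\mu$-completeness, a stronger pure condition decides such a $k$. The map $h^{\beta_k}_\nu$ is injective on the displayed set, which proves the claim.

Now iterate the claim along the tree $(\mu^+)^{<\omega}$. Start with $\dot s_\alpha^\emptyset=\dot s_\alpha$. Given $\langle\dot s^t_\alpha:\alpha<\mu^+\rangle$, let $h^{t^\frown\beta}$ be the systems provided by the claim, and let $\dot s_\alpha^{t^\frown\beta}$ name the image of $s^t_\alpha\setminus\min C$ under $\phi_{h^{t^\frown\beta}}$.

For each $\alpha$ of cofinality $\sigma^+$ we obtain, in $V$, a branch $b_\alpha\in\alpha^\omega$ and a pure $p_\alpha\le p$. This condition forces the hypothesis of Lemma 5 for $s^0=s_\alpha$, the systems $h^{b_\alpha\restriction(n+1)}$, and $\nu_0=\min C$.

The range of $b_\alpha$ is bounded in $\alpha$, and $\mu^\omega=\mu$ in $V$. By Fodor's lemma, $b_\alpha$ is the same branch for $\mu^+$ many $\alpha$. By the $\mu^+$-cc, some extension of $p$ forces that $\mu^+$ of the corresponding $p_\alpha$ belong to $G$. The descent map along this branch is as required. ∎

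## 6. Weight of convex compacta in the generic model

Let $V$, $\delta$ and $\vec U$ be as in Proposition 5. Let $G$ be generic for $R_\delta$, with club $C$, and put $W=V[G]$. In $W$, the cardinal $\delta$ is inaccessible, the limit points of $C$ are singular strong limit cardinals, and $2^{\nu^+}=\nu^{++}$ for all $\nu\in C\cup\{\omega\}$.

Put $\omega^*=\min C$. For $\nu\in C\cup\{\omega\}$, let $Q_\nu$ be the collapse, computed in $W$, whose conditions are the functions from ordinals less than $\nu^{++}$ into $\nu^*$. Let $Q$ be the product of the $Q_\nu$ with supports bounded in $\delta$, and let $H$ be $Q$-generic over $W$. The part $Q{\restriction}[\nu,\delta)$ is $\nu^{++}$-closed. If $\nu$ is an isolated point of $C$, then $Q{\restriction}\nu$ has size $\nu$.

If $\mu$ is a limit point of $C$, then $R_\delta^{>\mu}$ does not change $V_{\mu+\omega}$. When working at $\mu$, we absorb this factor into the ground model. We can then regard $W$ as an $R_\mu$-extension and apply Section 5 to $C\cap\mu$.

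**Lemma 6.** *Let $\mu$ be a limit point of $C$ and let $f:\mu^+\to W$ belong to $W[H]$. There is a sequence $\langle\tau_\alpha:\alpha<\mu^+\rangle\in W$ such that $\tau_\alpha$ is a $Q{\restriction}\nu_\alpha$-name for some $\nu_\alpha<\mu$, and $f(\alpha)$ is its value.*

*Proof.* Say that $q$ *reduces* a dense open set $D\subset Q$ at $\nu$ if $\{r:r\cup q{\restriction}[\nu,\delta)\in D\}$ is dense in $Q{\restriction}\nu$. This property is preserved when $q{\restriction}[\nu,\delta)$ is strengthened. Let $D_\alpha$ consist of the conditions deciding $f(\alpha)$. It suffices to find, below a given $q_0$, a condition that reduces each $D_\alpha$ at some $\nu_\alpha<\mu$.

Every condition has an extension that reduces a given $D$ at all isolated points $\nu<\mu$ of $C$. Indeed, by size and closure we can reduce $D$ at one such $\nu$ by changing only coordinates $\ge\nu$. Do this for these $\nu$ in increasing order. A coordinate $\nu'$ is changed at most $\nu'$ times, so the unions are conditions.

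Take $R_\mu$-names for $q_0$ and $\langle D_\alpha\rangle$. In the ground model we construct names for conditions $q_\alpha$, $\alpha\le\mu^+$, such that:

- for $\xi<\alpha$, we have $q_\alpha(\nu)\supset q_\xi(\nu)$ a.e. on $C\cap\mu$, and $q_\alpha$ is forced to extend $q_\xi$ on $[\mu,\delta)$;
- $q_{\alpha+1}$ is forced to reduce $D_\alpha$ at all isolated points below $\mu$.

The preceding paragraph handles successor steps. Let $\alpha\le\mu^+$ be a limit ordinal. On $[\mu,\delta)$ take the union. Below $\mu$, use Lemma 4 to represent $q_\xi(\nu)$ a.e. by $R_\nu$-names $F_\xi(\nu)$ for sequences of ordinals of length less than $\nu^{++}$. For $\xi<\xi'<\alpha$, the inclusion $F_\xi(\nu)\subset F_{\xi'}(\nu)$ is forced for almost all $\nu$.

Apply $(*)$ to these functions, obtaining $L$. By Łoś's theorem, for almost all $\nu$ the value $L(\nu)$ is a sequence of at most $\nu^+$ such names that is forced to increase. Let $F_\alpha(\nu)\in V_\mu$ name its union, which again has length less than $\nu^{++}$. By Łoś's theorem once more, for each $\xi<\alpha$ the inclusion $F_\xi(\nu)\subset F_\alpha(\nu)$ is forced for almost all $\nu$.

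The set $\{\gamma:F_\alpha[\gamma]\subset V_\gamma\}$ belongs to $\mathcal F_\mu$, so $F_\alpha(\nu)^{G_\nu}\in Q_\nu$ a.e. on $C\cap\mu$. Let $q_\alpha(\nu)$ be this value when it belongs to $Q_\nu$, and empty otherwise.

In $W$, the condition $q_{\mu^+}$ extends each earlier $q_\xi$ outside a bounded subset of $\mu$. Replace an initial part of it, bounded in $\mu$, by that of $q_0$. The resulting extension of $q_0$ is as required. ∎

**Lemma 7.** *Let $\nu\in C\cup\{\omega\}$. Every set of ordinals of size at most $\nu^+$ in $W[H]$ is contained in such a set from $W$. In $W[H]$, the cardinals $\nu^+$ and $\nu^{++}$ are preserved, $2^{\nu^+}=\nu^{++}$, and $|\nu^*|=\operatorname{cf}\nu^*=\nu^{++}$. The cardinal $\delta$ remains inaccessible.*

*Proof.* Let $f:\nu^+\to\mathrm{Ord}$ belong to $W[H]$. If $\nu$ is not a limit point of $C$, then $f\in W[H{\restriction}\nu]$ by Easton's lemma. Otherwise Lemma 6 applies. In both cases there is a sequence in $W$ of sets $T_\alpha$ with $f(\alpha)\in T_\alpha$ and $|T_\alpha|\le\nu$.

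This gives the covering statement, the preservation of $\nu^+$ and $\nu^{++}$, the value of $\operatorname{cf}\nu^*$, and the regularity of $\delta$. Counting the sequences of names in the two cases gives $2^{\nu^+}=\nu^{++}$. ∎

Let $W^*$ be obtained from $W[H]$ by adding $\omega_2$ random reals. Let $N$ be the collection of sets of rank less than $\delta$ in $W^*$. Then $N$ is a model of ZFC.

**Theorem 3.** *Conditions* (A)–(E) *hold in $N$.*

*Proof.* **(A)** By Lemma 7, the infinite cardinals of $N$ are $\omega$, the limit points of $C$, and the cardinals $\nu^+,\nu^{++}$ for $\nu\in C\cup\{\omega\}$. The even ones are $\omega$, the limit points and the $\nu^{++}$. The random forcing preserves the equalities $2^{\nu^+}=\nu^{++}$.

**(B)** Codes for a positive cylinder and for $\omega_1$ null Baire sets depend on only $\omega_1$ of the random bits. The other bits provide infinitely many independent random points of $2^{\omega_1}$. These avoid the null sets, and one of them lies in the cylinder.

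**(C)** Any $\omega_1$ of the added random reals meet every positive cylinder in $2^\omega$, since the cylinder is coded by countably many bits. For an even successor $\theta$, use $\theta^\omega=\theta$.

Let $\mu$ be a limit point of $C$. We find in $W[H]$ a family of $\mu^+$ descent maps such that every countable subset of $\mu$ is mapped injectively by one of them. This property persists in the ccc extension $W^*$. There the points $x\circ\Psi$, where $\Psi$ is in the family and $x\in2^{\operatorname{ran}\Psi}$, form a set of size at most $\mu^+$ that meets every nonempty cylinder.

In the ground model, fix the following for each inaccessible $\nu<\mu$: functions $f^\nu_\gamma:\nu^+\to\nu^+$, $\gamma<\nu^{++}$, any two of which differ everywhere on a final segment, and injections $\iota^\nu_k:k\to\nu$ for $k<\nu^+$. Such functions exist in ZFC by diagonalization. For $i,k<\nu^+$ put
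$$u^\nu_{ik}(\gamma)=\iota^\nu_k(f^\nu_\gamma(i))\quad\text{if }f^\nu_\gamma(i)<k,$$
and $u^\nu_{ik}(\gamma)=0$ otherwise. If $S\subset\nu^{++}$ has size at most $\nu$, then for all large $i$ the map $u^\nu_{ik}$ is injective on $S$ for all large $k$. Apply this in each of the at most $\mu$ ultrapowers by the $U(\mu,\beta)$, taking a supremum first over the $i$ and then over the $k$. We obtain:

> $(**)$ If $S(\nu)\subset\nu^{++}$ and $|S(\nu)|\le\nu$, then for some $i,k<\mu^+$ the map $u^\nu_{c_i(\nu)c_k(\nu)}$ is injective on $S(\nu)$ for almost all $\nu$.

Let $e_\nu(\gamma)$ be the least preimage of $\gamma<\nu^*$ under the surjection $\nu^{++}\to\nu^*$ added by $H$. Define systems by $h^{ik}_\nu=u^\nu_{c_i(\nu)c_k(\nu)}\circ e_\nu$. Our family consists of the descent maps given by a point $\nu_0\in C\cap\mu$ and systems $h^{i_nk_n}$, where the sequence $\langle(i_n,k_n):n<\omega\rangle$ *lies in the ground model*. There are $\mu^+$ such choices, since $(\mu^+)^\omega=\mu^+$ there.

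Let $s^0\subset\mu$ be countable and let $q^0\in Q$. As $Q$ is countably closed, $s^0\in W$. Take $R_\mu$-names for both and carry out the following recursion in the ground model.

Given $s^n$ and $q^n$, let $q^{n+1}\le q^n$ have $s^n\cap[\nu,\nu^*)$ in the range of $q^{n+1}(\nu)$ for every $\nu\in C\cap\mu$. Then $q^{n+1}$ decides $e_\nu$ on this set. By Lemma 4, the decided values lie a.e. in sets $S(\nu)$ as in $(**)$. Choose $(i_n,k_n)$ by $(**)$. Let $s^{n+1}$ be the image of $s^n\setminus\min C$ under $\phi_{h^{i_nk_n}}$, as decided by $q^{n+1}$.

The countably many injectivity requirements hold simultaneously a.e. on $C\cap\mu$. Hence in $W$ there is $\nu_0$ such that $\bigcup_nq^n$ forces the hypothesis of Lemma 5. By density, the family has the required property.

**(D)** Let $\theta$ be an even successor. Then $\theta=|\nu|=\operatorname{cf}\nu$ and $\theta^+=\nu^+$ for an isolated point $\nu$ of $C$. By Proposition 3(3), Easton's lemma and the ccc, all subsets of $\nu^+$ in $W^*$ belong to the extension of $V[G_\nu][H{\restriction}\nu]$ by the random reals. This is an extension of $V$ by a poset $\mathbb S$ of size at most $\nu$.

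In this extension fix dense sets $D_\alpha\subset2^{<\theta}$ for $\alpha<\nu^+$, an increasing cofinal map $g:\theta\to\nu$, and an enumeration $\langle t_\zeta:\zeta<\nu\rangle$ of the nonempty members of $2^{<\theta}$. Work below a condition of $\mathbb S$ forcing these properties. For $p\in\nu^{\le\nu}\cap V$, let $y(p)$ be the concatenation of the $t_{p(g(i))}$ over all $i$ with $g(i)\in\operatorname{dom}p$.

Fix $r\in\mathbb S$ and $\alpha<\nu^+$. Consider those $p\in\nu^{<\nu}$ for which some $r'\le r$ forces $y(p)$ to have an initial segment in $D_\alpha$. They are dense. Indeed, given $p$, choose $r'\le r$ that decides $\gamma=\min(\operatorname{ran}g\setminus\operatorname{dom}p)$ and some $\zeta$ such that $y(p)^\frown t_\zeta$ has an initial segment in $D_\alpha$. Then extend $p$ so that $p(\gamma)=\zeta$.

By Proposition 5(2), some $Y\in\nu^\nu\cap V$ meets all these $\nu^+$ dense sets. The point $y(Y)\in2^\theta$ is as required.

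**(E)** Let $\mu$ be a limit point of $C$. Passing to a subfamily, assume that $|s_\alpha|\le\nu^+$ for a fixed $\nu\in C\cap\mu$. By the ccc and Lemma 7, there is a sequence $\langle t_\alpha\rangle\in W[H]$ such that $s_\alpha\subset t_\alpha\subset\mu$, $t_\alpha\in W$ and $|t_\alpha|\le\nu^+$.

By Lemma 6, there is a sequence $\langle\mathcal T_\alpha\rangle\in W$ of families of fewer than $\mu$ such sets, with $t_\alpha\in\mathcal T_\alpha$. Apply Proposition 6 in $W$ to the sets $\bigcup\mathcal T_\alpha$. ∎

A supercompact cardinal is consistent with GCH if it is consistent at all. Theorems 1, 2 and 3 therefore give the main result.

**Theorem 4.** *If ZFC is consistent with the existence of a supercompact cardinal, then ZFC is consistent with the statement that*
$$w(K)=w(\mathcal E(K))=nw(\mathcal E(K))$$
*for every convex compactum $K$.*

**Corollary 1.** *In the model $N$, we have $w(K)=nw(B)$ whenever $\mathcal E(K)\subset B\subset K$. Also, the density of every infinite-dimensional Banach space equals the weak\* weight of the set of extreme points of its dual ball.*

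## 7. Examples and questions

A regular uncountable cardinal $\lambda$ is a *precaliber of measure algebras* if, among any $\lambda$ nonzero elements of a probability algebra, there are $\lambda$ whose finite meets are all nonzero (see [7]).

**Example 1.** Suppose that $\lambda$ is not a precaliber. We construct a compact set $Z\subset\mathbb R^{\lambda+1}$ with the following properties.

- **(i)** The indicator function $\chi$ of $\{\lambda\}$ belongs to $Z$.
- **(ii)** Suppose that $x_i\in Z$ and $\alpha_i\le\lambda$, and that $x_i\to x$ and $\alpha_i\to\lambda$ along an ultrafilter. Then $Z$ contains the vector that agrees with $x$ below $\lambda$ and has value $\lim_i x_i(\alpha_i)$ at $\lambda$.
- **(iii)** Every $x\in Z$ is either constant on some $[\gamma,\lambda]$ with $\gamma<\lambda$, or is the barycenter of a measure on $Z$ other than its point mass.

Take a family $\langle a_\alpha:\alpha<\lambda\rangle$ witnessing that $\lambda$ is not a precaliber, with measures $m_\alpha$ bounded away from zero. Regard the $a_\alpha$ as clopen subsets of the Stone space, with its Radon measure. Each point lies in only boundedly many of them. Replace the space by a finite power, and $a_\alpha$ by the set of tuples with a coordinate in $a_\alpha$. In this way we arrange that $m_\alpha\ge1/2$.

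The continuous functions $1-\mathbf 1_{a_\alpha}/m_\alpha$ map the space onto a compact set $S\subset[-1,1]^\lambda$. The image measure has barycenter $0$, and every $y\in S$ equals $1$ on a final segment of $\lambda$.

Put $q=2/3$. Let $Z$ consist of those $x$ for which there are ordinals $0=\rho_0\le\rho_1\le\dots\le\lambda$, points $y_n\in S$, and reals $d_n$ with $|d_n|\le q^n$, such that:

- **(a)** $y_n(\alpha)=1$ for $\rho_{n+1}\le\alpha<\lambda$;
- **(b)** $x(\alpha)=\sum_{n:\,\rho_n\le\alpha}d_ny_n(\alpha)$ for $\alpha<\lambda$;
- **(c)** $|x(\lambda)-(d_0+\dots+d_n)|\le2q^n$ whenever $\rho_n<\lambda$.

These are closed conditions on $x$ and the parameters, so $Z$ is compact. Taking $\rho_1=\lambda$ and all $d_n=0$ gives (i).

For $\rho_n\le\alpha<\lambda$ we have
$$|x(\alpha)-(d_0+\dots+d_n)|\le2q^n.\tag{2}$$
Indeed, the difference is $d_n(y_n(\alpha)-1)$ if $\alpha<\rho_{n+1}$, and otherwise its modulus is at most $\sum_{k>n}q^k=2q^n$. To obtain (ii), pass to the limit in the parameters of the $x_i$. If the limit value $\rho_n$ is less than $\lambda$, then (2) or (c) applies to $x_i(\alpha_i)$ for almost all $i$. This gives (c) for the new vector.

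To prove (iii), note first that if all $\rho_n<\lambda$, then $x=\sum_nd_n$ on $[\sup_n\rho_n,\lambda]$. Otherwise $\rho_n<\lambda=\rho_{n+1}$ for some $n$. Put $d=x(\lambda)-(d_0+\dots+d_n)$ and change the parameters as follows. Choose a new $\rho_{n+1}\in[\rho_n,\lambda)$ from which on $y_n=1$. Let $d_{n+1}=\pm q^{n+1}$ have the sign of $d$, and let $y_{n+1}$ be an arbitrary $y\in S$. Keep the value $x(\lambda)$.

Since $|d|\le3q^{n+1}$, we have $|d-d_{n+1}|\le2q^{n+1}$, so (c) still holds. The resulting point $x^y\in Z$ equals $x+d_{n+1}y$ on $[\rho_{n+1},\lambda)$ and equals $x$ elsewhere. It differs from $x$, and its average over $y\in S$ is $x$. This proves (iii).

**Theorem 5.** *Suppose that a regular uncountable cardinal $\lambda$ is not a precaliber of measure algebras, and that $\kappa^{<\lambda}=\kappa$. There is a convex compactum $K$ with $|\mathcal E(K)|\le\kappa$ and $w(K)=\kappa^\lambda$. In particular, taking $\kappa=\beth_\lambda$, we get $w(\mathcal E(K))<w(K)$.*

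*Proof.* Let $\Lambda$ be the set of functions $\lambda\to\kappa$. For sequences $b,c$, let $\Delta(b,c)$ be the length of their longest common initial segment. For $x\in Z$ and $b\in\Lambda$, define $x_b\in\mathbb R^\Lambda$ by
$$x_b(c)=x(\Delta(b,c)).$$
Let $K$ be the closed convex hull of all the $x_b$. The points $\chi_b$ form a discrete subspace, so $w(K)=\kappa^\lambda$.

By Proposition 1(1), an extreme point $u$ is the limit of points $(x_i)_{b_i}$ along an ultrafilter. Put $x=\lim x_i$. Let $t$ be the union of all sequences of length less than $\lambda$ that are initial segments of almost all $b_i$. If $c$ does not extend $t$, then $\Delta(b_i,c)=\Delta(t,c)$ for almost all $i$, so $u(c)=x(\Delta(t,c))$.

Suppose that $t$ has length $\gamma<\lambda$. If $c$ extends $t$, then almost no $b_i$ extends $c{\restriction}(\gamma+1)$, so $\Delta(b_i,c)=\Delta(b_i,t)$ for almost all $i$. Thus $u$ is constant on the extensions of $t$. It is determined by $t$, $x{\restriction}\gamma$ and one real number, and there are at most $\kappa$ such choices.

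Suppose that $t\in\Lambda$. Then $\Delta(b_i,t)\to\lambda$, so (ii) gives $u=x'_t$ for some $x'\in Z$. The map $z\mapsto z_t$ is linear, continuous and injective. Since $u$ is extreme, (iii) shows that $x'$ is constant on some $[\gamma,\lambda]$ with $\gamma<\lambda$. Then $u$ is determined by $t{\restriction}\gamma$ and $x'{\restriction}(\gamma+1)$, and again there are at most $\kappa$ choices.

The last assertion follows from Proposition 1(3). ∎

Argyros and Tsarpalias proved that $\mu^+$ is not a precaliber of measure algebras if $2^\mu=\mu^+$ and $\mu$ is $\omega$ or a strong limit cardinal of countable cofinality ([2]; see [9, §525]). Gitik [11] proved that if $2^\mu>\mu^+$ for a singular strong limit $\mu$, then some inner model has a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$. Together with Theorems 4 and 5, this gives the following.

**Corollary 2.**

1. *Under CH there is a convex compactum of weight $2^{\omega_1}$ with at most $\omega_1$ extreme points. So Problem 1 is independent of ZFC, provided that a supercompact cardinal is consistent.*
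2. *A positive answer to Problem 1 implies $2^\mu>\mu^+$ for every strong limit $\mu$ of countable cofinality. Hence it implies that some inner model has a measurable cardinal $\kappa$ of Mitchell order $\kappa^{++}$.*

The upper bound in Theorem 4 and the lower bound in Corollary 2 do not match.

**Problem 2.** What is the exact consistency strength of a positive answer to Problem 1?

**Problem 3.** Does the failure of $P(\kappa)$ always yield a convex compactum $K$ with $w(\mathcal E(K))\le\kappa<w(K)$?
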